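\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Orbital stability of the black soliton\\ in the cubic defocusing
NLS equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Completing two squares in the energy density, we bound the minimum of the
modulus of a solution to the one-dimensional cubic defocusing NLS equation
explicitly in terms of its energy and momentum. Together with one
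higher-order conservation law, this inequality gives a short proof of the
theorem of Gallay and Pelinovsky on the orbital stability of the black
soliton at the $H^2$ level. The proof uses no linearized operator, no
orthogonality condition, and no bootstrap in time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this note is to give a short proof of the stability theorem
of Gallay and Pelinovsky \cite{GP} for the cubic defocusing nonlinear
Schr\"odinger equation
\begin{equation}
\label{nls}
  i\psi_t + \psi_{xx} - |\psi|^2\psi \,=\, 0, \qquad (x,t) \in \R\times\R.
\end{equation}
The theorem concerns the black soliton $e^{-it}u_0(x)$, whose profile
$u_0(x) = \tanh(x/\sqrt2)$ satisfies
\begin{equation}
\label{profile}
  u_0' \,=\, \frac{1-u_0^2}{\sqrt2}, \qquad u_0'' + (1-u_0^2)u_0 \,=\, 0.
\end{equation}
Its perturbations are taken in the space
\[
  X \,=\, \bigl\{\psi \in H^2_{\rm loc}(\R) \,:\, \psi_x \in H^1(\R),\
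  1-|\psi|^2 \in L^2(\R)\bigr\}.
\]
For $\psi \in X$ we write throughout
\[
  \rho = |\psi|, \qquad \eta = 1-|\psi|^2, \qquad j = \Im(\bar\psi\psi_x).
\]

We use three conserved quantities of \eqref{nls}. The first two are the
energy and its second-order analogue,
\begin{align}
\label{Edef}
  E(\psi) \,&=\, \int_\R \Bigl(|\psi_x|^2 + \frac12\eta^2\Bigr)\dd x, \\
\label{Sdef}
  S(\psi) \,&=\, \int_\R \Bigl(|\psi_{xx}|^2 + 3|\bar\psi\psi_x|^2
  + 2\bigl(\Re(\bar\psi\psi_x)\bigr)^2 + \eta^2
  + \frac12|\eta\psi|^2\Bigr)\dd x.
\end{align}
By \eqref{profile}, $E(u_0) = \sqrt2\int_{-1}^1(1-s^2)\dd s = 4\sqrt2/3$.
Since $|1-\rho| \le |\eta|$ and $|\rho_x| \le |\psi_x|$, we have
$\|1-\rho\|_{H^1}^2 \le 2E(\psi)$, and therefore
\begin{equation}
\label{basic}
  \|\psi\|_{L^\infty} \,\le\, 1 + \sqrt{2E(\psi)}, \qquad
  \rho(x) \to 1 \quad\hbox{as } |x| \to \infty.
\end{equation}
The third quantity is, up to normalization, the untwisted momentum of
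B\'ethuel, Gravejat, Saut, and Smets \cite{BGSS}. Choose $L \ge 0$ such that
$\psi(x) \neq 0$ for $|x| \ge L$, and set
\begin{equation}
\label{Pdef}
  P(\psi) \,=\, \arg\psi(L) - \arg\psi(-L) - \int_{-L}^L j \dd x
  + \int_{|x|>L}\frac{\eta j}{\rho^2}\dd x \ \in\ \R/2\pi\Z.
\end{equation}
The last integral converges because $\eta, j \in L^2(\R)$. The result does not
depend on $L$, because a local phase $\phi$ of $\psi$ satisfies
$\phi_x = j/\rho^2 = j + \eta j/\rho^2$. Clearly $P(u_0) = \pi$. For
$\alpha \in \R/2\pi\Z$ we denote by $|\alpha| \in [0,\pi]$ its distance to
zero. All three functionals are invariant under translations and phase
rotations.

Several proofs of stability of the black soliton are known. In the energy
space, the first one \cite{BGSS} follows the scheme of Cazenave and Lions
\cite{CL}; its main part is a compactness analysis of sequences that minimize
$E$ at fixed momentum. Gravejat and Smets \cite{GS} rely instead on a
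coercivity estimate for $E$ under orthogonality conditions, a method extended
to other nonlinearities in \cite{HKP}. For smooth and localized perturbations,
inverse scattering is used in \cite{GZ}. The approach closest to ours is due
to Chiron \cite{Ch}, see also Barashenkov \cite{Ba}, and was recently extended
to quasilinear equations by Le~Quiniou \cite{LQ}. It consists in showing that,
near the soliton, the energy plus a penalty on $P-\pi$ controls
$\inf|\psi|^2$. In these works, which treat general nonlinearities, that
estimate is the difficult step, and it comes from a minimization problem with
prescribed $\inf|\psi|$. Finally, at the $H^2$ level, Gallay and Pelinovsky
\cite{GP} prove that $S-2E$ is locally coercive. They factorize two
fourth-order operators, impose two orthogonality conditions, and control the
nonlinear terms by treating the core and the far field separately.

Our starting point is that, for equation \eqref{nls}, an estimate of Chiron's
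type holds on all of $X$ and follows in a few lines from the inequality
$a^2+b^2 \ge 2|ab|$.

\begin{proposition}
\label{prop-main}
Every $\psi \in X$ satisfies
\begin{equation}
\label{main-ineq}
  E(\psi) + |P(\psi)-\pi|^2 \,\ge\, E(u_0) + \frac25\,\inf_\R|\psi|^2.
\end{equation}
\end{proposition}

A solution that starts near $u_0$ must therefore almost vanish somewhere at
every time. Centering at such a point reduces the stability problem to the
fact that $u_0$ has the least energy among functions vanishing at the origin.

As in \cite{GP}, we measure the perturbations with the distance
\begin{equation}
\label{distance}
  d_R(\psi_1,\psi_2) \,=\, \|(\psi_1-\psi_2)_x\|_{H^1(\R)}
  + \bigl\||\psi_1|^2-|\psi_2|^2\bigr\|_{L^2(\R)}
  + \|\psi_1-\psi_2\|_{L^2(-R,R)},
\end{equation}
where $R \ge 1$. Convergence for $d_R$ implies locally uniform convergence, so
the topology of $X$ does not depend on $R$. The following is the main theorem
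of \cite{GP}.

\begin{theorem}
\label{theorem-soliton}
Let $R \ge 1$ and $\epsilon > 0$. There is a $\delta > 0$ such that, whenever
$\psi_0 \in X$ and $d_R(\psi_0,u_0) \le \delta$, one can find $C^1$ functions
$\xi : \R \to \R$ and $\theta : \R \to \R/2\pi\Z$ for which the solution
$\psi$ of \eqref{nls} with $\psi(\cdot,0) = \psi_0$ satisfies
\begin{equation}
\label{conclusion}
  d_R\Bigl(e^{i(t+\theta(t))}\psi(\cdot+\xi(t),t),\,u_0\Bigr) \,\le\, \epsilon,
  \qquad |\dot\xi(t)| + |\dot\theta(t)| \,\le\, \epsilon,
\end{equation}
for all $t \in \R$.
\end{theorem}

\begin{remark}
\label{rem-cauchy}
We quote only the following standard facts, which are also taken as known in
\cite{GP}: for each $\psi_0 \in X$, equation \eqref{nls} has a unique solution
$\psi \in C(\R,X)$ with initial data $\psi_0$, and $E$ and $S$ are constant
along it. See \cite{Ge,Zh} and \cite[Theorem~1 and Section~3]{BGSS2}.
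Everything else is proved below.
\end{remark}

\begin{remark}
In \cite{GP} the second bound in \eqref{conclusion} is stated with $C\epsilon$
in place of $\epsilon$. The proof given there also shows that $u_0$ is a local
minimizer of $S-2E$ and that $\delta$ can be taken proportional to $\epsilon$
for small $\epsilon$. These two facts are not part of the theorem, and our
argument does not recover them.
\end{remark}

In Section~\ref{sec:positive} we prove Proposition~\ref{prop-main}. In
Section~\ref{sec:modulation} we check that $P$ is continuous and conserved, and
we construct smooth modulation parameters by interpolation. The proof of
Theorem~\ref{theorem-soliton} is completed in Section~\ref{sec:stability}.

\section{Lower bounds on the energy}
\label{sec:positive}

We begin with functions that have a zero. Their energy is known to be at least
$E(u_0)$, see \cite{BGSS}, and the proof below is the classical argument of
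Bogomolny \cite{Bo}.

\begin{lemma}
\label{lemma-zero}
If $\psi \in X$ and $\psi(0) = 0$, then $E(\psi) \ge E(u_0)$, with equality
only if $\psi = e^{i\theta}u_0$ for some $\theta \in \R$.
\end{lemma}

\begin{proof}
Let $\sigma(x)$ be the sign of $x$. As $\rho(0) = 0$ and $\rho(\pm\infty) = 1$,
we have $\sqrt2\int_\R\sigma\eta\rho_x\dd x = 2\sqrt2\int_0^1(1-s^2)\dd s =
E(u_0)$. Hence
\[
  E(\psi) - E(u_0) \,=\, \int_\R\Bigl(\rho_x -
  \frac{\sigma\eta}{\sqrt2}\Bigr)^2\dd x
  + \int_\R\bigl(|\psi_x|^2-\rho_x^2\bigr)\dd x \,\ge\, 0.
\]
Suppose that both integrals vanish. The first one gives
$\rho_x = \sigma(1-\rho^2)/\sqrt2$, so that $\rho = |u_0|$. The second one then
shows that the phase of $\psi$ is constant on each half-line, that is,
$\psi = e^{i\theta_\pm}u_0$ for $\pm x > 0$. Since $\psi_x$ is continuous at
the origin, $e^{i\theta_+} = e^{i\theta_-}$.
\end{proof}

The next lemma is the key step.

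\begin{lemma}
\label{lemma-nozero}
Let $\psi = \rho e^{i\phi} \in X$ have no zero, and set $m = \inf\rho \in (0,1]$
and $p = \int_\R\eta\phi_x\dd x$. Then
\begin{equation}
\label{nozero}
  E(\psi) \,\ge\, E(u_0) + \sqrt2\,m\bigl(|p|-\pi\bigr) + \frac{2\sqrt2}{3}\,m^2.
\end{equation}
\end{lemma}

\begin{proof}
We divide the potential term $\frac12\eta^2$ between the phase and the modulus,
in the proportions $m^2/\rho^2$ and $1-m^2/\rho^2$:
\begin{align}
\nonumber
  |\psi_x|^2 + \frac{\eta^2}{2} \,&=\,
  \biggl[\rho^2\phi_x^2 + \frac{m^2}{\rho^2}\,\frac{\eta^2}{2}\biggr]
  + \biggl[\rho_x^2 + \Bigl(1-\frac{m^2}{\rho^2}\Bigr)\frac{\eta^2}{2}\biggr] \\
\label{squares}
  &\ge\, \sqrt2\,m\,|\eta\phi_x| + \sqrt2\,\bigl|\partial_x F(\rho)\bigr|,
\end{align}
where $F(r) = \int_m^r(1-s^2)\sqrt{1-m^2/s^2}\dd s$ for $r \ge m$. If $m < 1$,
the function $F(\rho)$ vanishes at a minimum point of $\rho$ and tends to
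$F(1)$ at $\pm\infty$, so its total variation is at least $2F(1)$. This is also
true if $m = 1$, since then $F(1) = 0$. Integrating \eqref{squares}, we obtain
\begin{equation}
\label{sharp}
  E(\psi) \,\ge\, \sqrt2\,m|p| + 2\sqrt2\,F(1).
\end{equation}
One checks by differentiation that $F(r) = a - \frac13a^3 - m\arccos(m/r)$,
where $a = \sqrt{r^2-m^2}$. At $r = 1$ we have $0 \le a \le 1$, hence
$a - \frac13a^3 \ge \frac23a^2$. Moreover $\arccos m \le \frac\pi2 - m$. Thus
\[
  F(1) \,\ge\, \frac23(1-m^2) - m\Bigl(\frac\pi2-m\Bigr)
  \,=\, \frac23 - \frac{\pi m}{2} + \frac{m^2}{3},
\]
and \eqref{nozero} follows from \eqref{sharp} because $E(u_0) = 4\sqrt2/3$.
\end{proof}

\begin{remark}
The splitting in \eqref{squares} is suggested by the dark soliton profiles
$\kappa\tanh(\kappa x/\sqrt2) + im$, where $\kappa^2 = 1-m^2$. For these the two
terms in each bracket are equal, and \eqref{sharp} is an equality. Assigning
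the whole potential term to the phase gives the weaker bound
$E(\psi) \ge \sqrt2\,m|p|$ used in \cite{BGSS}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
If $\psi$ has a zero, apply Lemma~\ref{lemma-zero} to a translate of $\psi$.
Otherwise, taking $L = 0$ in \eqref{Pdef} shows that $P(\psi) = p$ modulo
$2\pi$, so that $|p| \ge \pi - |P(\psi)-\pi|$. By \eqref{nozero},
\[
  E(\psi) - E(u_0) \,\ge\, \frac{2\sqrt2}{3}\,m^2 - \sqrt2\,m\,|P(\psi)-\pi|
  \,\ge\, \Bigl(\frac{2\sqrt2}{3}-\frac12\Bigr)m^2 - |P(\psi)-\pi|^2,
\]
and the last coefficient of $m^2$ exceeds $2/5$.
\end{proof}

\section{Conserved quantities and modulation parameters}
\label{sec:modulation}

If $\psi$ solves \eqref{nls}, then $\Psi(t) = e^{it}\psi(\cdot,t)$ solves
\begin{equation}
\label{gp}
  \Psi_t \,=\, iq(\Psi), \qquad \hbox{where}\quad
  q(\Psi) \,=\, \Psi_{xx} + (1-|\Psi|^2)\Psi.
\end{equation}
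Note that $q(u_0) = 0$ by \eqref{profile}. The statements about $P$ in the next
two lemmas are due to \cite{BGSS}; we include their short proofs.

\begin{lemma}
\label{lemma-cont}
The functionals $E$, $S$, $P$ and the map $q : X \to L^2(\R)$ are continuous on
$X$.
\end{lemma}

\begin{proof}
Let $\psi_n \to \psi$ in $X$. By \eqref{distance}, $E(\psi_n) \to E(\psi)$. The
$\psi_n$ converge pointwise and are uniformly bounded by \eqref{basic}. By
dominated convergence, $\bar\psi_n\psi_n' \to \bar\psi\psi'$ and
$\eta_n\psi_n \to \eta\psi$ in $L^2(\R)$. This proves the claim for $S$ and
$q$. It also shows that $j_n \to j$ in $L^2(\R)$ and, since
$\eta_n' = -2\Re(\bar\psi_n\psi_n')$, that $\eta_n \to \eta$ in $H^1(\R)$, hence
uniformly. We can thus fix $L$ such that $\rho, \rho_n \ge \frac12$ on
$\{|x| \ge L\}$ for all large $n$, and pass to the limit in each term of
\eqref{Pdef}.
\end{proof}

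In particular, any solution $\Psi \in C(\R,X)$ of \eqref{gp} satisfies
\begin{equation}
\label{integral}
  \Psi(t) - \Psi(s) \,=\, i\int_s^t q(\Psi(\tau))\dd\tau
  \qquad\hbox{in } L^2(\R),
\end{equation}
with a continuous integrand.

\begin{lemma}
\label{lemma-cons}
If $\Psi \in C(\R,X)$ solves \eqref{gp}, then $P(\Psi(t))$ is constant.
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2 \in X$ be such that $f = \psi_2-\psi_1 \in H^1(\R)$. Then
$j_2 - j_1 = \partial_x\Im(\bar\psi_1 f) + \Im\bigl(\bar f\,(\psi_1+\psi_2)_x\bigr)$.
Since $f$ vanishes at infinity, letting $L \to \infty$ in \eqref{Pdef} gives
\[
  P(\psi_2) - P(\psi_1) \,=\, -\int_\R\Im\bigl(\bar f\,(\psi_1+\psi_2)_x\bigr)
  \dd x \pmod{2\pi}.
\]
By \eqref{integral} this applies to $\psi_1 = \Psi(t)$ and $\psi_2 = \Psi(s)$,
and $f/(s-t) \to iq(\Psi(t))$ in $L^2(\R)$ as $s \to t$. Therefore
\[
  \frac{\rm d}{{\rm d}t}P(\Psi) \,=\, 2\int_\R\Re\bigl(\overline{q(\Psi)}\,
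  \Psi_x\bigr)\dd x \,=\, \int_\R\partial_x\Bigl(|\Psi_x|^2 -
  \frac12(1-|\Psi|^2)^2\Bigr)\dd x \,=\, 0. \qedhere
\]
\end{proof}

We turn to the modulation parameters. For $g = (\xi,\theta)$ in the group
$G = \R\times(\R/2\pi\Z)$, we write $T_g\psi = e^{i\theta}\psi(\cdot+\xi)$ and
$|g| = |\xi|+|\theta|$. A solution that stays near the orbit of $u_0$ moves
slowly, so it is enough to choose the parameters at integer times and to
interpolate.

\begin{lemma}
\label{lemma-mod}
Given $R \ge 1$ and $\epsilon > 0$, there is a $\gamma > 0$ with the following
property. Let $\Psi \in C(\R,X)$ solve \eqref{gp}, and assume that for each
$t \in \R$ there is some $g_t \in G$ with
\begin{equation}
\label{rough}
  d_{R+1}\bigl(T_{g_t}\Psi(t),u_0\bigr) \,\le\, \gamma.
\end{equation}
Then there is a $C^1$ map $g : \R \to G$ such that
$d_R(T_{g(t)}\Psi(t),u_0) \le \epsilon$ and $|\dot g(t)| \le \epsilon$ for all
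$t \in \R$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to zero with $\gamma$, uniformly in
$\Psi$ and in time. The map $q$ commutes with $T_g$, and it is continuous and
vanishes at $u_0$. Hence $\|q(\Psi(t))\|_{L^2} = o(1)$ by \eqref{rough}, and
\eqref{integral} gives $\|\Psi(t)-\Psi(s)\|_{L^2} = o(1)$ for $|t-s| \le 1$.

Consider the function $D(h) = \|T_hu_0'-u_0'\|_{H^{-1}}$ on $G$. The $H^{-1}$
norm is invariant under $G$, and both $\|f\|_{H^{-1}}$ and $\|f_x\|_{H^{-1}}$
are at most $\|f\|_{L^2}$. Comparing $T_{-g_s}u_0'$ with $\Psi_x(s)$ and
$T_{-g_t}u_0'$ with $\Psi_x(t)$, we find for $|t-s| \le 1$
\[
  D(g_t-g_s) \,=\, \|T_{-g_s}u_0'-T_{-g_t}u_0'\|_{H^{-1}}
  \,\le\, 2\gamma + \|\Psi(t)-\Psi(s)\|_{L^2} \,=\, o(1).
\]
Now $D$ is continuous, vanishes only at $h = 0$, and tends to
$\sqrt2\,\|u_0'\|_{H^{-1}} > 0$ as $|h| \to \infty$. It follows that
$|g_t-g_s| = o(1)$ for $|t-s| \le 1$.

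For $n \in \Z$, let $h_n \in \R^2$ be a shortest representative of
$g_{n+1}-g_n$, and define
\[
  g(n+\tau) \,=\, g_n + (3\tau^2-2\tau^3)\,h_n, \qquad 0 \le \tau \le 1.
\]
Then $g$ is of class $C^1$, $|\dot g(t)| = o(1)$, and $h = g(t)-g_t$ satisfies
$|h| = o(1)$. Once $|h| \le 1$, we have
$d_R(T_h\psi_1,T_h\psi_2) \le d_{R+1}(\psi_1,\psi_2)$ on $X$, so that
\[
  d_R\bigl(T_{g(t)}\Psi(t),u_0\bigr) \,\le\,
  d_{R+1}\bigl(T_{g_t}\Psi(t),u_0\bigr) + d_R(T_hu_0,u_0) \,=\, o(1).
\]
It remains to take $\gamma$ small enough.
\end{proof}

\section{Proof of orbital stability}
\label{sec:stability}

We now show that the values of $E$, $P$, and $S$ force closeness to the orbit
of $u_0$. The use of $S$ for the black soliton comes from \cite{GP}. The idea of
raising the regularity of a stability result by means of a higher conservation
law is older, see for instance \cite{BLN}. Here we only need the fact that all
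the terms in \eqref{Sdef} are nonnegative.

\begin{proposition}
\label{prop-compact}
Let $\psi_n \in X$ satisfy $E(\psi_n) \to E(u_0)$, $P(\psi_n) \to \pi$, and
$S(\psi_n) \to S(u_0)$. Then, along a subsequence, $T_{g_n}\psi_n \to u_0$ in
$X$ for suitable $g_n \in G$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop-main} gives $\inf|\psi_n| \to 0$, so after translations we
may assume that $\psi_n(0) \to 0$. By \eqref{Edef}--\eqref{basic}, the sequences
$\psi_n$, $\psi_n'$, and $\eta_n$ are bounded in $L^\infty(\R)$, $H^1(\R)$, and
$L^2(\R)$, respectively. Along a subsequence, there is thus a $\psi \in X$ such
that
\[
  \psi_n \to \psi \ \hbox{ in } C^1_{\rm loc}(\R), \qquad
  \psi_n' \rightharpoonup \psi' \ \hbox{ in } H^1(\R), \qquad
  \eta_n \rightharpoonup 1-|\psi|^2 \ \hbox{ in } L^2(\R).
\]
Then $\psi(0) = 0$ and $E(\psi) \le E(u_0)$, so $\psi = e^{i\theta}u_0$ by
Lemma~\ref{lemma-zero}. After a phase rotation we may assume that $\psi = u_0$.

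The energy $E(\psi_n)$ is the squared norm of $(\psi_n',\eta_n/\sqrt2)$ in
$L^2(\R)\times L^2(\R)$. Since it converges to $E(u_0)$, the weak convergence of
$\psi_n'$ and $\eta_n$ in $L^2(\R)$ is strong. Next,
$S(\psi_n)-\|\psi_n''\|_{L^2}^2$ is the integral of a nonnegative continuous
function of $(\psi_n,\psi_n')$. Fatou's lemma and the convergence
$S(\psi_n) \to S(u_0)$ therefore give
$\limsup\|\psi_n''\|_{L^2} \le \|u_0''\|_{L^2}$, so that $\psi_n'' \to u_0''$
strongly in $L^2(\R)$ as well. Hence $d_R(\psi_n,u_0) \to 0$ for every $R \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-soliton}]
Given $R$ and $\epsilon$, let $\gamma$ be as in Lemma~\ref{lemma-mod}. We claim
that, if $\delta$ is small enough, every solution $\Psi$ of \eqref{gp} with
$d_R(\Psi(0),u_0) \le \delta$ satisfies the assumption of that lemma. If not,
there are solutions $\Psi_n$ and times $t_n$ such that $\Psi_n(0) \to u_0$ in
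$X$ and
\begin{equation}
\label{contra}
  d_{R+1}\bigl(T_g\Psi_n(t_n),u_0\bigr) \,>\, \gamma
  \qquad\hbox{for all } g \in G.
\end{equation}
The functionals $E$, $P$, $S$ are continuous (Lemma~\ref{lemma-cont}) and
conserved (Remark~\ref{rem-cauchy} and Lemma~\ref{lemma-cons}).
Proposition~\ref{prop-compact} thus applies to the sequence $\Psi_n(t_n)$, and
its conclusion contradicts \eqref{contra}. This proves the claim. Applying
Lemma~\ref{lemma-mod} to $\Psi(t) = e^{it}\psi(\cdot,t)$, we obtain a $C^1$ map
$g = (\xi,\theta)$ for which \eqref{conclusion} holds.
\end{proof}

\end{document}
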